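\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{ntt}[thm]{Notation}
\newtheorem*{clm}{Claim}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\into}{\hookrightarrow}
\DeclareMathOperator{\rk}{rk}
\setlist[enumerate]{label=(\alph*)}
\allowdisplaybreaks

\begin{document}

\title[The ordinal index of $R_\alpha^p$]{The ordinal index and the isomorphic embeddings of the Bourgain-Rosenthal-Schechtman spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

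\keywords{Bourgain-Rosenthal-Schechtman spaces, ordinal index, isomorphic embedding, decoupling}
\subjclass[2020]{46B03, 46B09, 46B25, 46E30}

\begin{abstract}
We compute the ordinal $L_p$-index of the Bourgain-Rosenthal-Schechtman space $R_\alpha^p$ for every infinite countable ordinal $\alpha$ and every $1\leq p<\infty$, $p\neq 2$. It equals $\omega^2$ when $\alpha<\omega^2$. For larger $\alpha$ it equals $\alpha\cdot\omega$ if $p=1$ and $\alpha^\omega$ if $p>2$, and for $1<p<2$ it is a product read off the Cantor normal form of $\alpha$. We also classify these spaces up to isomorphic embeddings for $p>2$: if $\beta\geq\omega\cdot 2$, then $R_\alpha^p$ embeds into $R_\beta^p$ if and only if $\alpha<\beta\cdot\omega$. In particular, $R_\alpha^p$ embeds into $\ell_p(\ell_2)$ exactly when $\alpha<\omega^2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $1\leq p<\infty$ with $p\neq 2$. In 1981, Bourgain, Rosenthal, and Schechtman \cite{BRS} assigned to every separable Banach space $X$ an ordinal $h_p(X)$ that measures how close $X$ comes to containing $L_p=L_p[0,1]$. Let $L_p^n$ be the span of the indicators of the dyadic intervals of length $2^{-n}$. For $0<\delta\leq 1$, let $H_0^\delta(X)$ consist of all operators $u:L_p^n\to X$, $n\geq 0$, such that
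\[\delta\|f\|_p\leq\|uf\|\leq\|f\|_p,\qquad f\in L_p^n.\]
Let $H_{\alpha+1}^\delta(X)$ consist of the members of $H_\alpha^\delta(X)$ that have a proper extension in $H_\alpha^\delta(X)$, and take intersections at limit ordinals. If $X$ does not contain $L_p$, then
\[h_p(X)=\sup_{\delta}\ \min\{\alpha:H_\alpha^\delta(X)=\emptyset\}\]
is a countable ordinal. Otherwise one puts $h_p(X)=\omega_1$. The index is monotone under isomorphic embeddings.

The index was designed to tell apart the spaces $R_\alpha^p$, $\alpha<\omega_1$, which appear in the same paper. Starting from the constant functions, one forms the $\ell_p$-sum of two copies of the previous space at successor ordinals, and the independent sum of all previous spaces at limit ordinals. For $p>1$ these spaces are complemented in $L_p$, and $R_\omega^p$ is isomorphic to the space $X_p$ found by Rosenthal in 1970 \cite{R}. The estimate
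\[\alpha<h_p(R_\alpha^p)<\omega_1\]
of \cite{BRS} shows that $L_p$, $p>1$, has uncountably many isomorphic types of complemented subspaces. Its upper half is purely qualitative, and it leaves two problems open. What is the value of $h_p(R_\alpha^p)$? For which $\alpha$ and $\beta$ does $R_\alpha^p$ embed into $R_\beta^p$?

In his 1999 memoir \cite{A}, Alspach showed for $p>1$ that the isomorphic type of $R_\alpha^p$, $\alpha\geq\omega$, changes exactly at the limit ordinals. For $1<p<2$ he proved that $R_{\alpha+\omega}^p$ does not even embed into $R_\alpha^p$ \cite[Theorem 3.8]{A}, which answers the second question in that range. For $p>2$, duality turns this into a statement about quotients and complemented subspaces only. Arbitrary subspaces behave differently: all the spaces $R_{\omega\cdot k}^p$, $k\in\N$, embed into $\ell_p(\ell_2)$ (see \cite{A} and \cite{DK2}). More recently, Konstantos and Motakis \cite{KM2} studied distributional embeddings within the hierarchy. With Speckhofer \cite{KMS}, they introduced a complemented version of the index for rearrangement-invariant and Hardy spaces, whose value on the $\alpha$'th space is again at least $\alpha$.

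The first question was taken up for $p>2$ by Dutta and Khurana. Their preprint \cite{DK1} announces that $h_p(R_\alpha^p)=\alpha+\omega$ for limit $\alpha$ and that $R_{\alpha+\omega}^p$ never embeds into $R_\alpha^p$. Their later paper \cite{DK2} records the general problem as open, observes that $h_p(\ell_p(\ell_2))\geq\omega^2$, and states that $h_p(\ell_p)=\omega$ and $h_p(R_\omega^p)=\omega\cdot2$. We find that the lower bound for $\ell_p(\ell_2)$ is sharp, but that the other four assertions are incorrect. The short Example \ref{ex:lp} already shows this for the three values of the index.

Our main result answers the first question for all $p$ and $\alpha$. Call an ordinal \emph{principal} if it has the form $\omega^{\omega^\xi}$, $\xi\geq0$, and let $\eta^*$ be the least principal ordinal greater than $\eta$. Thus $\eta^*=\omega$ for finite $\eta$, and $\eta^*=\eta^\omega$ otherwise. Write the Cantor normal form of an ordinal $\gamma\geq1$ as a non-increasing sum of powers of $\omega$, and split off the longest initial part that consists of principal terms:
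\begin{equation}\label{eq:cnf}
\gamma=\Gamma_1+\cdots+\Gamma_j+\eta .
\end{equation}
Here $j\geq0$, and either $\eta=0$ or the leading term of $\eta$ is not principal.

\begin{main}\label{thm:A}
Let $\alpha=\omega\gamma+n$, where $1\leq\gamma<\omega_1$ and $n<\omega$, and write $\gamma$ as in \eqref{eq:cnf}. Then
\[
h_p(R_\alpha^p)=
\begin{cases}
\omega\cdot\gamma\cdot\omega & \text{if } p=1,\\
\omega\cdot\Gamma_1\cdots\Gamma_j\cdot\eta^* & \text{if } 1<p<2,\\
\omega\cdot\gamma^* & \text{if } 2<p<\infty.
\end{cases}
\]
\end{main}

The first value is $\alpha\cdot\omega$, and the last is $\alpha^\omega$ as soon as $\alpha\geq\omega^2$. The following table shows that the three cases are distinct. In particular, a complemented subspace of $L_p$ and its dual, each measured with its own exponent, can have different indices.
\[
\begin{array}{c|cccc}
\alpha & \omega\cdot k & \omega^2\cdot k & \omega^3 & \omega^\omega\\ \hline
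p=1 & \omega^2 & \omega^3 & \omega^4 & \omega^{\omega+1}\\
1<p<2 & \omega^2 & \omega^{k+2} & \omega^\omega & \omega^{\omega+1}\\
2<p<\infty & \omega^2 & \omega^\omega & \omega^\omega & \omega^{\omega^2}
\end{array}
\]

Our second result answers the embedding question for $p>2$. Together with Alspach's theorem, it settles that question throughout the reflexive range.

\begin{main}\label{thm:B}
Let $2<p<\infty$ and $\omega\leq\alpha,\beta<\omega_1$.
\begin{enumerate}
\item If $\beta<\omega\cdot2$, then $R_\alpha^p$ embeds into $R_\beta^p$ if and only if $\alpha<\omega\cdot2$.
\item If $\beta\geq\omega\cdot2$, then $R_\alpha^p$ embeds into $R_\beta^p$ if and only if $\alpha<\beta\cdot\omega$.
\item $R_\alpha^p$ embeds into $\ell_p(\ell_2)$ if and only if $\alpha<\omega^2$.
\end{enumerate}
\end{main}

Part (a) and the sufficiency in (c) were known and are included for completeness. The index cannot detect (b): the spaces $R_{\omega^k}^p$, $k\geq2$, all have index $\omega^\omega$, yet none of them embeds into an earlier one.

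Sections \ref{sec:gradings} and \ref{sec:lower} contain the constructions. We describe the trees behind the spaces $R_\alpha^p$ by gradings that are constant on finite pieces, and we use these to produce distributional embeddings. The blocking of the trees into finite segments is the one of \cite{KM2}, where a much more general class of such embeddings is built. The main new point is Theorem \ref{thm:product}. It uses repeated decoupling of martingales to represent a tree whose height is a \emph{product} of ordinals in a space whose height is only their \emph{sum}.

Sections \ref{sec:systems} and \ref{sec:large} contain the obstructions for $p>2$. They are expressed through convex combinations of squared square functions in $L_{p/2}$, a device that is also central in \cite{BRS} and \cite{HOS}. An embedding of $R_\alpha^p$ controls all such combinations, while the index controls only those taken along one branch. We pass from the weaker control to the stronger one by a stabilization modeled on James' blocking argument \cite{J}, which was carried over to trees by Judd and Odell \cite{JO}. This step requires a principal ordinal, as does the related Ramsey theorem for pairs in trees of Causey and Doebele \cite{CD}. Section \ref{sec:small} treats $1<p<2$ by duality, and $p=1$ by a direct martingale argument.

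\section{Notation and concepts}

This section recalls the tree description of the spaces $R_\alpha^p$, restates the index in the same language, and records the two moment inequalities that we need.

All Banach spaces are real, and $X\into Y$ means that $X$ is isomorphic to a subspace of $Y$. We write $a\approx b$ if the ratio of $a$ and $b$ is bounded above and below by positive constants that depend only on $p$. The set of dyadic subintervals of $[0,1)$ of length $2^{-n}$ is denoted by $\D^n$. All ordinals other than $\omega_1$ are countable. If $\Gamma$ is principal, then finite sums and products of ordinals below $\Gamma$ are below $\Gamma$, and $\sigma\Gamma=\Gamma$ for $1\leq\sigma<\Gamma$.

\subsection{Trees and their spaces}

A \emph{tree} is a countable partially ordered set $T$ in which every set $T_{\leq t}=\{r:r\leq t\}$ is a finite chain. The sets $T_{<t}$, $T_{\geq t}$, and $T_{>t}$ are defined similarly. A tree may have many minimal nodes, so every subset of a tree is a tree. In a disjoint union of trees, nodes from different trees are incomparable.

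\begin{ntt}
Let $T$ be a tree and let $(\varepsilon_t)_{t\in T}$ be the coordinates of $\{-1,1\}^T$, with the uniform product measure.
\begin{enumerate}
\item For a finite chain $A\subset T$, possibly empty, put $w_A=\prod_{t\in A}\varepsilon_t$.
\item Let $W(T)$ be the linear span of these functions and $X_T^p$ its closure in the $L_p$-norm.
\item If $C$ is a chain with $n$ elements, we identify $W(C)$ with $L_p^n$ by matching the coordinates in $C$, in increasing order, with the first $n$ Rademacher functions.
\end{enumerate}
\end{ntt}

Let $\T_0=\emptyset$, and obtain $\T_{\alpha+1}$ by adding a least element to $\T_\alpha$. For limit $\alpha$, let $\T_\alpha$ be the disjoint union of the trees $\T_\beta$, $\beta<\alpha$. By \cite[Lemma 3.9]{BRS} we may take
\[R_\alpha^p=X_{\T_\alpha}^p.\]
Thus $R_{\alpha+n}^p$ is isometric to the $\ell_p$-sum of $2^n$ copies of $R_\alpha^p$. For $1<p<\infty$, the orthogonal projection onto $R_\alpha^2$ is bounded in the $L_p$-norm. This comes from \cite{BRS}, and it is stated in this form in \cite[Theorem 4.6]{KM1}.

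\subsection{Representations of trees}

\begin{dfn}
A \emph{$p$-representation} of a tree $T$ in a Banach space $X$, with constant $\delta>0$, is a linear map $u:W(T)\to X$ such that
\[\delta\|f\|_p\leq\|uf\|\leq\|f\|_p\]
for every finite chain $C\subset T$ and every $f\in W(C)$.
\end{dfn}

No estimate is required of functions that involve incomparable nodes.

\begin{lem}\label{lem:rep}
For separable $X$, we have $h_p(X)>\alpha$ if and only if $\T_\alpha$ has a $p$-representation in $X$.
\end{lem}

\begin{proof}
Both statements hold if $L_p\into X$, so assume otherwise. Identify $L_p^n$ with the functions of the $n$ lowest nodes of $\T_{\alpha+n}$. We show by induction on $\alpha$, for all $n$ at once, that $u:L_p^n\to X$ lies in $H_\alpha^\delta(X)$ if and only if it extends to a $p$-representation of $\T_{\alpha+n}$ with constant $\delta$. Each $H_\alpha^\delta(X)$ is closed under restrictions, so the case $n=0$ then gives the lemma.

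For $\alpha=0$ this is the definition. The successor step holds because $u\in H_{\alpha+1}^\delta(X)$ if and only if $u$ has an extension to $L_p^{n+1}$ in $H_\alpha^\delta(X)$. For limit $\alpha$, the tree $\T_{\alpha+n}$ consists of the trees $\T_{\beta+n}$, $\beta<\alpha$, glued along their $n$ lowest nodes, and every chain lies in one of them. The functions $w_A$ are linearly independent, so representations of these trees that extend $u$ combine into one representation, and conversely.
\end{proof}

\subsection{Two moment inequalities}

Rosenthal's inequality \cite[Theorem 3]{R} says that, for $p>2$ and independent mean-zero $f_1,\ldots,f_l\in L_p$,
\begin{equation}\label{eq:ros}
\Big\|\sum_j f_j\Big\|_p\approx\Big(\sum_j\|f_j\|_p^p\Big)^{1/p}+\Big(\sum_j\|f_j\|_2^2\Big)^{1/2}.
\end{equation}

We also use the decoupling inequality for tangent martingale differences (\cite{Z}, \cite{H}). Let $1<p<\infty$, and let $\xi_1,\ldots,\xi_l,\xi_1',\ldots,\xi_l'$ be independent finitely-valued random vectors such that $\xi_j'$ is distributed like $\xi_j$. If $d_1,\ldots,d_l$ are real functions with $\E\, d_j(z_1,\ldots,z_{j-1},\xi_j)=0$ for all $z_1,\ldots,z_{j-1}$, then
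\begin{equation}\label{eq:dec}
\Big\|\sum_j d_j(\xi_1,\ldots,\xi_{j-1},\xi_j)\Big\|_p\approx\Big\|\sum_j d_j(\xi_1,\ldots,\xi_{j-1},\xi_j')\Big\|_p .
\end{equation}

\section{Gradings and decompositions of $R_\alpha^p$}\label{sec:gradings}

We first give a criterion for a tree to fit inside $\T_{\omega\gamma}$. We then cut the canonical tree at a given grade to obtain an unconditional decomposition. For $p>2$, this yields all the embeddings asserted in Theorem \ref{thm:B}.

\subsection{Graded trees}

Write $S\preceq T$ if there is an injection $\phi:S\to T$ such that $r<t$ implies $\phi(r)<\phi(t)$. Then $w_A\mapsto w_{\phi(A)}$ only renames independent coordinates, so it defines a distribution-preserving isometry of $X_S^p$ into $X_T^p$. Composing with this map turns a $p$-representation of $T$ into one of $S$.

\begin{dfn}
A \emph{$\gamma$-grading} of a tree $T$ is a non-increasing map $\rho:T\to[0,\gamma)$ such that $\{t\geq r:\rho(t)=\rho(r)\}$ is finite for every $r\in T$.
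\end{dfn}

A countable disjoint union of $\gamma$-graded trees is $\gamma$-graded. For $t\in\T_{\omega\gamma}$, the nodes strictly above $t$ form a copy of some $\T_{\omega\rho(t)+n}$, where $\rho(t)<\gamma$ and $n<\omega$. This defines the \emph{canonical} $\gamma$-grading $\rho$ of $\T_{\omega\gamma}$.

\begin{lem}\label{lem:graded}
Let $\gamma\geq1$.
\begin{enumerate}
\item If $T$ is a countable disjoint union of trees $\T_{\zeta_i}$ with $\zeta_i<\omega\gamma$, then $T\preceq\T_{\omega\gamma}$.
\item If $T$ is $\gamma$-graded, then $T\preceq\T_{\omega\gamma}$.
\item $R_{\omega\gamma}^p\oplus R_{\omega\gamma}^p\into R_{\omega\gamma}^p$. Hence $R_{\omega\gamma+n}^p$ and $R_{\omega\gamma}^p$ embed into each other for every $n<\omega$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Clearly $\T_\zeta\preceq\T_{\zeta'}$ for $\zeta\leq\zeta'$. It therefore suffices to choose distinct ordinals $\zeta_i'$ in the infinite intervals $[\zeta_i,\omega\gamma)$.

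(b) We use induction on $\gamma$. Let $r$ be a minimal node, $\eta=\rho(r)$, and $F=\{t\geq r:\rho(t)=\eta\}$. The tree $T_{\geq r}\setminus F$ is $\eta$-graded, and empty if $\eta=0$, so $T_{\geq r}\setminus F\preceq\T_{\omega\eta}$. None of its nodes precedes a node of $F$. Extending the order of the finite set $F$ to a linear one, we get $T_{\geq r}\preceq\T_{\omega\eta+\#F}$. Now apply (a).

(c) By (b), $R_{\omega\gamma}^p$ contains four independent copies of its mean-zero hyperplane $Y$. Thus $(Y\oplus\R)^2\into Y^4\into R_{\omega\gamma}^p$.
\end{proof}

By (c), it is enough to prove Theorems \ref{thm:A} and \ref{thm:B} for limit ordinals.

\subsection{Cutting the tree at a given grade}

\begin{ntt}\label{ntt:cut}
Fix $\beta\geq1$ and $\eta\geq0$. Let $\T=\T_{\omega(\beta+\eta)}$, with its canonical grading $\rho$, and put $\T^0=\{t:\rho(t)\geq\beta\}$. Enumerate the minimal nodes of $\T\setminus\T^0$ as $b_1,b_2,\ldots$. Let $Z_0=X_{\T^0}^p$. For $m\geq1$, let $Z_m$ be the closed span of the functions $w_A$ with $\max A\geq b_m$. Every $f\in W(\T)$ is a finite sum $\sum_{m\geq0}f_m$ with $f_m\in Z_m$.
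\end{ntt}

\begin{rem}\label{rem:cut}
The following hold for all $1\leq p<\infty$.
\begin{enumerate}
\item Conditionally on the $\sigma$-algebra $\mathcal G$ generated by the coordinates in $\T^0$, the functions $f_m$, $m\geq1$, are independent and have mean zero. Thus $f_0=\E(f|\mathcal G)$, and $(Z_m)_{m\geq0}$ is an unconditional decomposition of $R_{\omega(\beta+\eta)}^p$.
\item The map $Q_Mf=f-f_1-\cdots-f_M$ is a conditional expectation. It integrates out the coordinates in $\T_{\geq b_1}\cup\cdots\cup\T_{\geq b_M}$.
\item For $m\geq 1$, the tree $\T_{<b_m}\cup\T_{\geq b_m}$ is a copy of some $\T_\zeta$ with $\zeta<\omega\beta$. Hence $Z_m$ embeds isometrically, and $Z_1+\cdots+Z_M$ embeds isomorphically, into some $R_\zeta^p$ with $\zeta<\omega\beta$.
\item The equation $\rho=\beta+\rho_0$ defines an $\eta$-grading $\rho_0$ of $\T^0$. Hence $Z_0\into R_{\omega\eta}^p$.
\end{enumerate}
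\end{rem}

For $\eta=0$, the next statement is the description of independent sums in \cite[Lemma 2.1]{A}.

\begin{prop}\label{prop:split}
Let $p>2$ and follow Notation \ref{ntt:cut}. The formula $Df=(f_m)_{m\geq1}$ defines a bounded operator from $R_{\omega(\beta+\eta)}^p$ to $(\sum_{m\geq1}Z_m)_{\ell_p}$. There is a bounded operator $U:R_{\omega(\beta+\eta)}^p\to R_{\omega(1+\eta)}^p$ such that
\[\|f\|\approx\|Df\|+\|Uf\|.\]
If $\eta=0$, then $U$ takes values in a subspace isomorphic to $\ell_2$.
\end{prop}

\begin{proof}
Let $f\in W(\T)$. For $m\geq1$ write $f_m=\sum_Bg_Bw_B$, where $B$ runs over the non-empty chains in $\T_{\geq b_m}$ and $g_B\in W(\T_{<b_m})$. Then $\E(f_m^2|\mathcal G)=\sum_Bg_B^2$. Applying \eqref{eq:ros} conditionally on $\mathcal G$ and integrating gives
\[\|f\|_p\approx\|f_0\|_p+\Big(\sum_{m\geq1}\|f_m\|_p^p\Big)^{1/p}+\Big\|\Big(\sum_{m\geq1}\sum_Bg_B^2\Big)^{1/2}\Big\|_p.\]

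Enlarge $\T^0$ to a tree $T'$ by adding, for each $m$ and $B$, a maximal node $t_B$ whose set of predecessors is $\T_{<b_m}$. Put
\[Uf=f_0+\sum_{m\geq1}\sum_Bg_B\varepsilon_{t_B}\in W(T').\]
By Khintchine's inequality, $\|Uf\|_p$ is equivalent to the sum of the first and third terms above. Give the new nodes grade $0$ and the old ones grade $1+\rho_0$. This is a $(1+\eta)$-grading, so $X_{T'}^p$ embeds isometrically into $R_{\omega(1+\eta)}^p$. If $\eta=0$, then $X_{T'}^p$ is spanned by the constants and a Rademacher sequence.
\end{proof}

\subsection{Embeddings for $p>2$}

For $\beta\geq1$ put $E_\beta=(\sum_{\zeta<\omega\beta}R_\zeta^p)_{\ell_p}$. As in Lemma \ref{lem:graded} (a), every countable $\ell_p$-sum of spaces $R_\zeta^p$ with $\zeta<\omega\beta$, repetitions allowed, embeds isometrically into $E_\beta$.

\begin{prop}\label{prop:emb}
Let $p>2$, $\beta\geq1$, and $k\in\N$.
\begin{enumerate}
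\item $E_\beta\into R_{\omega\beta}^p$.
\item $R_\omega^p\into\ell_p\oplus\ell_2$ and $R_{\omega k}^p\into\ell_p(\ell_2)\into R_{\omega2}^p$.
\item If $\beta$ is infinite, then $R_{\omega\beta k}^p\into E_\beta$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Enumerate the ordinals below $\omega\beta$ as $(\zeta_m)$, and let $T$ be the disjoint union of the trees $\T_{\zeta_m+m+1}$. On the lowest $m+1$ nodes of the $m$'th tree, choose a mean-zero function $g_m$ whose modulus is $2^{m/p}$ on a set of measure $2^{-m}$ and zero elsewhere. Realize $R_{\zeta_m}^p$ on the remaining nodes of that tree. For $f_m\in R_{\zeta_m}^p$, the products $g_mf_m$ are independent and have mean zero, and
\[\|g_mf_m\|_p=\|f_m\|_p,\qquad\|g_mf_m\|_2\leq2^{-m(1/2-1/p)}\|f_m\|_p.\]
By \eqref{eq:ros}, the map $(f_m)\mapsto\sum g_mf_m$ embeds $E_\beta$ into $X_T^p$. Now apply Lemma \ref{lem:graded} (a).

(b) Proposition \ref{prop:split} with $\eta=0$ and Remark \ref{rem:cut} (c) give $R_{\omega k}^p\into E_k\oplus\ell_2$. Since $E_1=\ell_p$ and $E_{k+1}\into\ell_p(R_{\omega k}^p)$, the first two embeddings follow by induction. Also $\ell_2\into R_\omega^p$, so $\ell_p(\ell_2)\into E_2\into R_{\omega2}^p$.

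(c) In the same way, $R_{\omega\beta}^p\into E_\beta\oplus R_\omega^p\into E_\beta$. For $k\geq1$ we have $1+\beta k=\beta k$, so Proposition \ref{prop:split} with $\eta=\beta k$ gives $R_{\omega\beta(k+1)}^p\into E_\beta\oplus R_{\omega\beta k}^p$. Conclude by induction, using $E_\beta\oplus E_\beta\into E_\beta$.
\end{proof}

\section{Lower estimates for the index}\label{sec:lower}

We give two ways of representing a tall tree in a small space. The first works for every $p$ and multiplies the height by an integer. The second requires $p>1$ and multiplies heights by infinite ordinals.

\subsection{Finite multiples}

\begin{lem}\label{lem:multiple}
Let $1\leq p<\infty$ and $\gamma\geq1$, and let $X$ be separable with $X\oplus X\into X$. If $h_p(X)>\omega\gamma$, then $h_p(X)\geq\omega\gamma\omega$.
\end{lem}

\begin{proof}
Fix $k\in\N$ and let $T=\T_{\omega\gamma k}$. Write its canonical grading as $\rho=\gamma\kappa+\rho'$, where $\kappa<k$ and $\rho'<\gamma$. Let $B$ be the set of nodes $b$ such that $\kappa(r)>\kappa(b)$ for all $r<b$. For $b\in B$ put
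\[S_b=T_{<b}\cup\{t\geq b:\kappa(t)=\kappa(b)\}.\]
This tree is $\gamma$-graded: use the constant $\rho'(b)$ on the first part and $\rho'$ on the second. By Lemmas \ref{lem:rep} and \ref{lem:graded}, there are $p$-representations $u_b$ of the trees $S_b$ in $X$, all with the same constant.

If $A\subset T$ is a non-empty chain, there is a unique $b\in B$ with $b\leq\max A$ and $\kappa(b)=\kappa(\max A)$, and then $A\subset S_b$. Define $u:W(T)\to X^k\oplus\R$ by placing $u_bw_A$ in the copy of $X$ numbered $\kappa(b)$, and by sending the constants to $\R$.

Let $C$ be a finite chain and $f\in W(C)$. Grouping the functions $w_A$ by the value of $\kappa(\max A)$ writes $f-\E f$ as a sum of at most $k$ martingale differences $d_i$, each of norm at most $2\|f\|_p$. Each $d_i$ is sent by a single $u_b$ to its own copy of $X$. So $\|uf\|$ is equivalent to $|\E f|+\sum_i\|d_i\|_p$, and hence to $\|f\|_p$, with constants that do not depend on $C$. Since $X^k\oplus\R\into X$, we get $h_p(X)>\omega\gamma k$.
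\end{proof}

\begin{exa}\label{ex:lp}
The tree $\T_\omega$ is the disjoint union of the finite chains $\T_n$. View $\ell_p$ as $(\sum_{n\geq0}L_p^n)_{\ell_p}$. Let $u$ send the constants to the summand $L_p^0$, and the mean-zero functions in $W(\T_n)$ to the summand $L_p^n$. For $f\in W(\T_n)$,
\[\|uf\|^p=|\E f|^p+\|f-\E f\|_p^p,\qquad\text{so}\qquad\tfrac12\|f\|_p\leq\|uf\|\leq3\|f\|_p.\]
Therefore $h_p(\ell_p)>\omega$, and Lemma \ref{lem:multiple} gives $h_p(\ell_p)\geq\omega^2$. For $p>2$ we have $\ell_p\into R_\omega^p$, so $h_p(R_\omega^p)\geq\omega^2$ as well.

This contradicts the values in \cite{DK1} and \cite{DK2}. In the arXiv version of \cite{DK2}, the discrepancy arises in the proof of Lemma 2.1. There $R_{\omega+m}^p$ is identified isometrically with an independent sum of $2^m$ copies of $R_\omega^p$, whereas it is their $\ell_p$-sum.
\end{exa}

\subsection{Products via decoupling}

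\begin{thm}\label{thm:product}
Let $1<p<\infty$ and $\gamma_1,\ldots,\gamma_m\geq1$. Then
\[h_p\big(R_{\omega(\gamma_1+\cdots+\gamma_m)}^p\big)>\omega\gamma_1\cdots\gamma_m.\]
\end{thm}

The grade of a node can be read as a number with $m$ digits. Whenever one of the higher digits changes along a branch, we replace the most recent stretch of coordinates by a fresh copy. That stretch is finite and already known, so the whole copy can be given a single grade. Decoupling shows that the replacement preserves norms along branches, up to constants.

\begin{proof}
Let $T=\T_{\omega\gamma_1\cdots\gamma_m}$ and expand its canonical grading as
\[\rho=\gamma_1\cdots\gamma_{m-1}\rho_m+\cdots+\gamma_1\rho_2+\rho_1,\qquad\rho_i<\gamma_i.\]
Along chains, $(\rho_m,\ldots,\rho_1)$ is lexicographically non-increasing. For $s\leq t$, let $e(s,t)$ be the least $i\in\{1,\ldots,m\}$ such that $\rho_l(s)=\rho_l(t)$ for all $l>i$. By monotonicity,
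\begin{equation}\label{eq:ultra}
e(r,t)=\max\{e(r,s),e(s,t)\},\qquad r\leq s\leq t.
\end{equation}
Let $b(s,t)$ be the least node $c$ with $s\leq c\leq t$ and $e(s,c)=e(s,t)$. For $r\leq s\leq t$, \eqref{eq:ultra} gives $e(r,b(s,t))=e(r,t)$, and therefore
\begin{equation}\label{eq:b}
b(r,b(s,t))=b(r,t).
\end{equation}

\emph{Step 1: a new tree.} Let $T'=\{(s,t):s\leq t\text{ and }b(s,t)=t\}$, and declare
\[(r,c)\leq(s,t)\quad\text{if}\quad r\leq s\text{ and }c=b(r,t).\]
By \eqref{eq:b}, this is a partial order, and for each $t\in T$ the set $\{(s,b(s,t)):s\leq t\}$ is a chain in $T'$. This chain contains all predecessors of any node of the form $(s,t)$, so $T'$ is a tree.

We claim that
\[\rho'(s,t)=\gamma_1+\cdots+\gamma_{i-1}+\rho_i(s),\qquad\text{where }i=e(s,t),\]
is a $(\gamma_1+\cdots+\gamma_m)$-grading of $T'$. Let $(r,c)\leq(s,t)$ and $i=e(s,t)$. Then $e(r,c)=e(r,t)\geq i$. If this inequality is strict, then $\rho'(r,c)>\rho'(s,t)$. If not, then $e(r,s)\leq i$, so $\rho_i(r)\geq\rho_i(s)$. Thus $\rho'$ is non-increasing.

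Suppose that $\rho'(r,c)=\rho'(s,t)$, so that $e(r,c)=i$ and $\rho_i(r)=\rho_i(s)$. If $i=1$, then $t=s$ and $\rho(s)=\rho(r)$. If $i>1$, then $e(r,s)<i$, and \eqref{eq:ultra} gives $c=b(r,t)=b(s,t)=t$. In both cases there are finitely many possibilities for $(s,t)$ once $(r,c)$ is fixed, which proves the claim. By Lemmas \ref{lem:rep} and \ref{lem:graded}, it remains to find a $p$-representation of $T$ in $X_{T'}^p$.

\emph{Step 2: the representation.} Define $u:W(T)\to W(T')$ by $u1=1$ and
\[uw_A=\prod_{s\in A}\varepsilon_{(s,b(s,\max A))}.\]
Fix a chain $C=T_{\leq t_0}$. For fixed $s\in C$ and varying $t\in C$ with $t\geq s$, the node $b(s,t)$ and the number $e(s,t)$ determine each other. We may therefore write $\varepsilon_{(s,b(s,t))}=\varepsilon_s^{e(s,t)}$, where $\varepsilon_s^i$, $s\in C$, $1\leq i\leq m$, are independent random signs. Define linear maps $u_i$ on $W(C)$ by $u_i1=1$ and
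\[u_iw_A=\prod_{s\in A}\varepsilon_s^{\max\{i,\,e(s,\max A)\}}.\]
Then $u_1=u$ on $W(C)$, and $u_m$ is an isometry.

Let $1\leq i<m$. By \eqref{eq:ultra}, the relation $e(s,t)\leq i$ divides $C$ into consecutive intervals $C_1<\cdots<C_l$. Suppose that $\max A\in C_j$. A node $s\in A\cap C_j$ contributes $\varepsilon_s^{i+1}$ to $u_{i+1}w_A$ and $\varepsilon_s^i$ to $u_iw_A$. A node $s\in A\setminus C_j$ contributes the same sign to both, with superscript at least $i+1$.

Now fix all signs with superscript greater than $i+1$, and put
\[\xi_j=(\varepsilon_s^{i+1})_{s\in C_j},\qquad\xi_j'=(\varepsilon_s^{i})_{s\in C_j}.\]
Let $f\in W(C)$ have mean zero, and group its terms by the interval that contains $\max A$. Then $u_{i+1}f$ and $u_if$ are precisely the two sums in \eqref{eq:dec}. Integrating over the fixed signs gives $\|u_if\|_p\approx\|u_{i+1}f\|_p$. Both maps preserve constants and expectations, so the equivalence extends to all $f\in W(C)$.

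Hence $\|uf\|_p$ and $\|f\|_p$ are equivalent on $W(C)$, with constants that depend only on $p$ and $m$. A multiple of $u$ is the required representation.
\end{proof}

\section{Systems of arrays}\label{sec:systems}

This section sets up the language of the upper estimates. We define a rank for trees with weighted nodes, and we attach to each node a finite family of vectors, measured by its square function.

\subsection{Weighted trees}

\begin{dfn}
A \emph{weighted tree} is a tree $T$ together with numbers $n_t\in\N\cup\{\infty\}$, $t\in T$. Subsets inherit the order and the weights. By recursion on $\gamma$, we write $\rk T\geq\gamma$ if for all $\eta<\gamma$ and $N\in\N$ there is $t\in T$ with $n_t\geq N$ and $\rk T_{>t}\geq\eta$.
\end{dfn}

Infinite weights will occur only in Section \ref{sec:one}. A direct induction shows that the relation $\rk T\geq\gamma$ survives enlarging the tree, increasing the weights, and deleting all nodes of weight below a given integer.

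\begin{ntt}
Let $\mathcal C$ be a family of non-empty finite chains in a weighted tree $T$. The \emph{block tree} $T[\mathcal C]$ consists of the sequences $(C_1,\ldots,C_k)$ in $\mathcal C$, $k\geq1$, with $\max C_i<\min C_{i+1}$ for $i<k$. It is ordered by extension, and the weight of $(C_1,\ldots,C_k)$ is $n_{\min C_k}$.
\end{ntt}

\begin{lem}\label{lem:rank}
Let $T$ be a weighted tree.
\begin{enumerate}
\item If $\rk T\geq\beta+\gamma$, then the set $T^{(\beta)}=\{t:\rk T_{>t}\geq\beta\}$ has rank at least $\gamma$.
\item Suppose that $\rk T\geq\Theta\gamma$ and that every subset of $T$ of rank at least $\Theta$ contains a member of $\mathcal C$. Then $\rk T[\mathcal C]\geq\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
Both parts are proved by induction on $\gamma$. Fix $\eta<\gamma$ and $N\in\N$.

(a) Choose $t$ with $n_t\geq N$ and $\rk T_{>t}\geq\beta+\eta$. Then $t\in T^{(\beta)}$, and $(T^{(\beta)})_{>t}=(T_{>t})^{(\beta)}$ has rank at least $\eta$.

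(b) By (a), the nodes of $T^{(\Theta\eta)}$ of weight at least $N$ form a set of rank at least $\Theta$. Choose $C\in\mathcal C$ inside it. The node $(C)$ has weight at least $N$. The nodes above it form a copy of the block tree of $T_{>\max C}$, which has rank at least $\eta$ by induction.
\end{proof}

\subsection{Arrays and their mixtures}

\begin{dfn}
Let $X$ be a subspace of a space $L_p(\mu)$.
\begin{enumerate}
\item An \emph{array} in $X$ is a finite family $x=(x_i)$ of vectors of $X$, each carrying a label in $[0,1)$. We write $x|_J$ for the subfamily with labels in $J$, and we put
\[V(x)=\sum_ix_i^2,\qquad\|x\|=\|V(x)^{1/2}\|_p.\]
\item The \emph{mixture} of arrays $x^1,\ldots,x^k$ with convex coefficients $\lambda_1,\ldots,\lambda_k$ is the array $x$ that lists all entries of all the arrays $\sqrt{\lambda_j}\,x^j$, with their labels. Thus $V(x|_J)=\sum_j\lambda_jV(x^j|_J)$ for every $J$.
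\item A \emph{system} in $X$ is a family $(x_t)_{t\in T}$ of arrays, indexed by a tree with finite weights. Its rank is that of $T$.
\item For $r\in T$, an \emph{$r$-mixture} is a mixture of arrays $x_t$ with $t\geq r$, repetitions allowed. It is \emph{linear} if the nodes used form a chain.
\end{enumerate}
\end{dfn}

\begin{rem}\label{rem:gauss}
Linear maps act on arrays entry by entry and keep the labels. If $(g_i)$ are independent standard Gaussian variables, then $\|x\|$ is a fixed multiple of $(\E\|\sum g_ix_i\|_p^p)^{1/p}$. Consequently, an inequality such as $\|Uf\|\leq K\|f\|$ or $\|f\|\leq K(\|Df\|+\|Uf\|)$ that holds on the span of the entries of $x$ also holds for $x$, with the same constant.
\end{rem}

\begin{exa}\label{ex:canonical}
Give $T=\T_{\omega\gamma}$ the weights $n_t=\#T_{\leq t}$. For $\eta<\gamma$ and $N\in\N$, the $N$'th lowest node of the component $\T_{\omega\eta+N}$ has a copy of $\T_{\omega\eta}$ above it. By induction, $\rk T\geq\gamma$.

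Let $e_t$ be the array of the functions $\chi_I\in L_p^{n_t}=W(T_{\leq t})$, $I\in\D^{n_t}$, where $\chi_I$ has the label $\min I$. If $r\leq t$ and $J\in\D^{n_r}$, then $V(e_t|_J)$ is the function $\chi_J\in W(T_{\leq r})$, which does not depend on $t$. Therefore $\|e_t\|=1$, and
\begin{equation}\label{eq:canonical}
\|x|_J\|=|J|^{1/p}\qquad\text{for every $r$-mixture $x$ and every }J\in\D^{n_r}.
\end{equation}
We call $(e_t)$ the \emph{canonical system} of $R_{\omega\gamma}^p$.
\end{exa}

\section{The index and the embeddings for $p>2$}\label{sec:large}

In this section $p>2$. We introduce two averaged forms of the lower bound in \eqref{eq:canonical}, one preserved by embeddings and one by representations. We bound the rank of systems of the first kind, reduce the second kind to the first, and deduce both main theorems in this range.

\subsection{Large systems}

\begin{ntt}\label{ntt:nu}
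Put $s=p/2$ and fix $1<a<s$. For an array $x$ and $n\in\N$, let $\widehat x^{\,n}$ be the $L_s$-valued step function on $[0,1)$ that equals $2^{n/s}V(x|_J)$ on each $J\in\D^n$. Put
\[\nu_n(x)=\|\widehat x^{\,n}\|_{L_a(L_s)}=\Big(2^{-n}\sum_{J\in\D^n}\big(2^{n/s}\|x|_J\|^2\big)^a\Big)^{1/a}.\]
\end{ntt}

The map $x\mapsto\widehat x^{\,n}$ takes mixtures to convex combinations. Since $a<s$ and the functions $V(x|_J)$ are non-negative,
\begin{equation}\label{eq:nu}
\nu_n(x)\leq\Big(\sum_{J\in\D^n}\|V(x|_J)\|_s^s\Big)^{1/s}\leq\|V(x)\|_s=\|x\|^2.
\end{equation}

\begin{dfn}
A system $(x_t)_{t\in T}$ is \emph{$\delta$-large} if $\|x_t\|\leq1$ for all $t$, and $\nu_{n_r}(x)\geq\delta$ for every $r\in T$ and every $r$-mixture $x$. It is \emph{linearly $\delta$-large} if the second condition is imposed only on linear $r$-mixtures. We omit $\delta>0$ when its value is irrelevant.
\end{dfn}

Both properties pass to subsets of $T$. By Remark \ref{rem:gauss}, both are preserved by isomorphic embeddings of norm at most one.

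\begin{thm}\label{thm:large}
Let $\gamma\geq1$.
\begin{enumerate}
\item $R_{\omega\gamma}^p$ contains no large system of rank at least $\gamma\omega$.
\item $R_{\omega\gamma}^p$ contains no linearly large system of rank at least $\gamma^*$.
\end{enumerate}
\end{thm}

The two parts are proved in the next two subsections.

\subsection{Large systems in $\ell_p$-sums}

\begin{lem}\label{lem:sum}
Let $\Lambda\geq1$ and $Y=(\sum_{m\geq1}Y_m)_{\ell_p}$, where $Y_m\subset L_p(\Omega_m)$. Suppose that no finite sum $Y_1\oplus\cdots\oplus Y_M$ contains a large system of rank at least $\Lambda$. Then $Y$ contains no large system of rank at least $\Lambda\omega$.
\end{lem}

\begin{proof}
Realize $Y$ on the disjoint union of the sets $\Omega_m$. Let $P_M$ denote multiplication by the indicator of $\Omega_1\cup\cdots\cup\Omega_M$, on both $L_p$ and $L_s$, and let $P_M^\perp=id-P_M$. Fix $\delta>0$ and put $c=(\delta/4)^s$. Since $\|V(x_t)\|_s\leq1$ in a large system, it suffices to prove the following.

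\begin{clm}
Let $k\geq0$ and let $(x_t)_{t\in T}$ be a non-empty $\delta$-large system in $Y$ of rank at least $\Lambda k$. Then $\sup_t\|P_M^\perp V(x_t)\|_s^s\geq kc$ for every $M\in\N$.
\end{clm}

This is trivial for $k=0$. Assume it for $k$, let $\rk T\geq\Lambda k+\Lambda$, and fix $M$. By Lemma \ref{lem:rank}, the set $S=T^{(\Lambda k)}$ has rank at least $\Lambda$.

Let $r\in S$. The inductive hypothesis, applied to $T_{\geq r}$, gives nodes $t_j\geq r$ with
\[\|P_j^\perp V(x_{t_j})\|_s^s\geq kc-1/j,\qquad j\in\N.\]
A subsequence of $(V(x_{t_j}))$ converges weakly in $L_s$ to some $v_r$. For $j\geq M'>M$,
\[\|P_M^\perp V(x_{t_j})\|_s^s\geq\|(P_{M'}-P_M)V(x_{t_j})\|_s^s+kc-1/j.\]
Let $j\to\infty$ along the subsequence, and then let $M'\to\infty$. Weak lower semicontinuity of the norm yields
\begin{equation}\label{eq:gain}
\sup_t\|P_M^\perp V(x_t)\|_s^s\geq\|P_M^\perp v_r\|_s^s+kc .
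\end{equation}
By Mazur's theorem, there is an $r$-mixture $y_r$ with $\|V(y_r)-v_r\|_s\leq\delta/4$.

The system $(y_r)_{r\in S}$ is $\delta$-large, because its $r$-mixtures are $r$-mixtures of the original system. By hypothesis, $(P_My_r)_{r\in S}$ is not $(\delta/2)$-large. So there are $n$ and a mixture $y$ of arrays $y_r$ such that $\nu_n(y)\geq\delta$ and $\nu_n(P_My)<\delta/2$. We have $V(y|_J)=V(P_My|_J)+V(P_M^\perp y|_J)$ for all $J$. The triangle inequality and \eqref{eq:nu} thus give
\[\|P_M^\perp V(y)\|_s\geq\nu_n(P_M^\perp y)>\delta/2.\]
By convexity, some $r\in S$ satisfies $\|P_M^\perp V(y_r)\|_s>\delta/2$, and hence $\|P_M^\perp v_r\|_s>\delta/4$. Now \eqref{eq:gain} proves the claim for $k+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large} (a)]
Suppose first that $X\subset L_p(\mu)$ is isomorphic to a Hilbert space. By Remark \ref{rem:gauss}, $\|x\|^2$ is equivalent to $\sum_i\|x_i\|^2$ for arrays in $X$. So there is $K$ such that $\sum_{J\in\D^n}\|x|_J\|^2\leq K\|x\|^2$ for all $x$ and $n$, and then
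\[\nu_n(x)\leq K2^{-n(1/a-1/s)}\|x\|^2.\]
A tree of rank at least $1$ has unbounded weights, so $X$ contains no large system of that rank. By Lemma \ref{lem:sum}, $\ell_p(\ell_2)$ contains no large system of rank at least $\omega$. Proposition \ref{prop:emb} (b) now settles all finite $\gamma$.

We continue by induction. Let $\gamma$ be infinite and let $\beta$ be the largest power of $\omega$ with $\beta\leq\gamma$. Then $\gamma\omega=\beta\omega$, and $R_{\omega\gamma}^p\into E_\beta$ by Proposition \ref{prop:emb} (c). A finite sum of summands of $E_\beta$ embeds into $R_{\omega\gamma'}^p$ for some $1\leq\gamma'<\beta$. As $\gamma'\omega\leq\beta$, it contains no large system of rank at least $\beta$. Apply Lemma \ref{lem:sum} with $\Lambda=\beta$.
\end{proof}

\subsection{A stabilization at principal ordinals}

Since $\gamma\omega\leq\gamma^*$, Theorem \ref{thm:large} (b) follows from part (a) and the next proposition.

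\begin{prop}\label{prop:stab}
Let $\Gamma$ be principal and $X\subset L_p(\mu)$. If $X$ contains a linearly large system of rank at least $\Gamma$, then it contains a large system of rank at least $\Gamma$.
\end{prop}

\begin{proof}
For $1\leq\Theta<\Gamma$, let $d(\Theta)$ be the supremum of all $\delta$ such that $X$ contains a linearly $\delta$-large system of rank at least $\Theta$. Put $d=\inf_{\Theta}d(\Theta)$. The hypothesis and \eqref{eq:nu} give $0<d\leq1$.

The space $L_a(L_s)$ is uniformly smooth, since its dual is uniformly convex \cite{D}. Write $\phi_z$ for the norming functional of a non-zero vector $z$ of this space. There is $0<\lambda<1$ such that
\begin{equation}\label{eq:smooth}
\|(1-\lambda)z+\lambda v\|\leq(1-\lambda)\|z\|+\lambda\phi_z(v)+\lambda d/4
\end{equation}
whenever $d/2\leq\|z\|\leq1$ and $\|v\|\leq1$. Put $\epsilon=\lambda d/8$, and fix $1\leq\Theta<\Gamma$ with $d(\Theta)<d+\epsilon$.

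Let $1\leq\eta<\Gamma$. Because $\Theta\eta<\Gamma$, there is a linearly $(d-\epsilon)$-large system $(x_t)_{t\in T}$ in $X$ of rank at least $\Theta\eta$. Let $\mathcal C$ be the family of non-empty finite chains $C\subset T$ with the following property: if $n=n_{\min C}$, then $\nu_n(x)\geq d/2$ for every $(\max C)$-mixture $x$, linear or not.

We show that every $S\subset T$ of rank at least $\Theta$ contains a member of $\mathcal C$. The restriction of the system to $S$ is not linearly $(d+\epsilon)$-large. So there are $r\in S$ and a linear $r$-mixture $y$ of this restriction such that, with $n=n_r$ and $z=\widehat y^{\,n}$,
\[d-\epsilon\leq\|z\|<d+\epsilon.\]
Let $C\subset S$ be the chain consisting of $r$ and the nodes used in $y$. If $t\in T$ and $t\geq\max C$, then the mixture of $y$ and $x_t$ with coefficients $1-\lambda$ and $\lambda$ is again a linear $r$-mixture. By \eqref{eq:smooth},
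\[d-\epsilon\leq(1-\lambda)(d+\epsilon)+\lambda\phi_z(\widehat{x_t}^{\,n})+\lambda d/4.\]
It follows that $\phi_z(\widehat{x_t}^{\,n})\geq d/2$. The functional $\phi_z$ does not depend on $t$, so the same bound holds for every mixture of these arrays. Thus $C\in\mathcal C$.

By Lemma \ref{lem:rank}, $\rk T[\mathcal C]\geq\eta$. Attach the array $x_{\max C_k}$ to the node $(C_1,\ldots,C_k)$. By the definition of $\mathcal C$, this is a $(d/2)$-large system. The disjoint union of these systems over $1\leq\eta<\Gamma$ is $(d/2)$-large and has rank at least $\Gamma$.
\end{proof}

\subsection{The main theorems for $p>2$}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $\gamma,\gamma'\geq1$. By \eqref{eq:canonical}, the canonical system of $R_{\omega\gamma'}^p$ is $1$-large, and its rank is at least $\gamma'$. So Theorem \ref{thm:large} (a) shows that $R_{\omega\gamma'}^p\into R_{\omega\gamma}^p$ forces $\gamma'<\gamma\omega$. For $\gamma\geq2$, the converse is contained in Proposition \ref{prop:emb}. This proves (b). It also proves (c), because $\ell_p(\ell_2)$ and $R_{\omega2}^p$ embed into each other.

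By Proposition \ref{prop:emb} (b), part (a) reduces to the classical fact that there is no embedding $(U_1,U_2):\ell_p(\ell_2)\to\ell_p\oplus\ell_2$. Indeed, $U_1$ is not bounded below on any copy of $\ell_2$. Hence there are unit vectors $x_m$ in the successive summands with $\sum\|U_1x_m\|$ as small as we please. Then $U_2$ would embed their span, a copy of $\ell_p$, into $\ell_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A} for $p>2$]
Let $X=R_{\omega\gamma}^p$. Suppose that $u$ is a $p$-representation of $\T_{\omega\gamma^*}$ in $X$ with constant $\delta$, and let $(e_t)$ be the canonical system on that tree. The entries of a linear mixture lie in $W(C)$ for a single chain $C$. By Remark \ref{rem:gauss} and \eqref{eq:canonical}, $(ue_t)$ is therefore linearly $\delta^2$-large. This contradicts Theorem \ref{thm:large} (b), so $h_p(X)\leq\omega\gamma^*$.

If $\gamma$ is finite, Lemma \ref{lem:multiple} gives $h_p(X)\geq\omega^2$. If $\gamma$ is infinite, then $R_{\omega\gamma m}^p\into X$ for all $m\in\N$, by Proposition \ref{prop:emb}. Theorem \ref{thm:product} then gives $h_p(X)>\omega\gamma^m$ for all $m$, and $\sup_m\gamma^m=\gamma^*$.
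\end{proof}

\begin{rem}
For $p>2$, every space $X$ with $\ell_p\into X\into\ell_p(\ell_2)$ has $h_p(X)=\omega^2$, by Example \ref{ex:lp} and the above. This includes $\ell_p$, $\ell_p\oplus\ell_2$, Rosenthal's space $X_p$, and $\ell_p(\ell_2)$.
\end{rem}

\section{The index for $p<2$}\label{sec:small}

For $1<p<2$, we norm a system in $R_\alpha^p$ by a system in the dual space and apply Theorem \ref{thm:large} there. A gliding hump argument first removes the part of the tree whose grades are small, and this accounts for the product in Theorem \ref{thm:A}. The case $p=1$ does not use Section \ref{sec:large}.

\subsection{The case $1<p<2$}

In this subsection $1<p<2$ and $q=p/(p-1)$. Notation \ref{ntt:nu} is used for arrays in $L_q$, so that $s=q/2$.

\begin{dfn}
A system $(x_t)_{t\in T}$ in $X\subset L_p(\mu)$ is \emph{dominated} if $\|x|_J\|\leq|J|^{1/p}$ for every $r\in T$, every linear $r$-mixture $x$, and every $J\in\D^{n_r}$. For $\Lambda\geq1$, we say that $X$ has \emph{property $\mathsf N(\Lambda)$} if $\inf_t\|x_t\|=0$ for every dominated system in $X$ of rank at least $\Lambda$.
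\end{dfn}

\begin{rem}\label{rem:N}
We record three elementary facts.
\begin{enumerate}
\item If $X$ has $\mathsf N(\Lambda)$, then so does every subspace of an $L_p$-space that embeds into $X$. This follows from Remark \ref{rem:gauss}.
\item Finite-dimensional spaces have $\mathsf N(1)$. Indeed, there $\|x\|^2$ is equivalent to $\sum_i\|x_i\|^2$. So, for some $K$, a dominated system satisfies $\|x_t\|^2\leq K\sum_{J\in\D^{n_t}}\|x_t|_J\|^2\leq K2^{n_t(1-2/p)}$.
\item If $X$ is separable and has $\mathsf N(\Lambda)$, then $h_p(X)\leq\omega\Lambda$. Indeed, by \eqref{eq:canonical}, a $p$-representation of $\T_{\omega\Lambda}$ with constant $\delta$ maps the canonical system to a dominated system whose arrays have norm at least $\delta$.
\end{enumerate}
\end{rem}

\begin{prop}\label{prop:dual}
Let $\beta,\Lambda\geq1$, let $\Gamma$ be principal, and let $\eta<\Gamma$. If $R_\zeta^p$ has $\mathsf N(\Lambda)$ for every $\zeta<\omega\beta$, then $R_{\omega(\beta+\eta)}^p$ has $\mathsf N(\Lambda\Gamma)$.
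\end{prop}

\begin{proof}
We use Notation \ref{ntt:cut}, and we let $D$ and $U$ be the operators of Proposition \ref{prop:split} for the exponent $q$. Let $\Pi$ be the orthogonal projection onto $X_\T^2$, and let $K$ be its norm on $L_q$. If $x$ and $y$ are arrays in $L_p$ and $L_q$ with the same index set and labels, put $\langle x,y\rangle=\sum_i\int x_iy_i$. Then $\langle x,y\rangle\leq\|x\|\|y\|$.

Suppose that $(x_t)_{t\in T}$ is a dominated system in $R_{\omega(\beta+\eta)}^p$ of rank at least $\Lambda\Gamma$, and that $\|x_t\|\geq\delta>0$ for all $t$. Put $c=\delta/(2K)$.

\emph{Step 1: norming arrays.} Let $S\subset T$ have rank at least $\Lambda$, and let $M\in\N$. We claim that there are $t\in S$ and an array $y$ in $W(\T)\subset L_q$ such that $Q_My=y$ and
\begin{equation}\label{eq:norming}
\|y\|\leq1,\qquad\langle x_t,y\rangle\geq c.
\end{equation}
The system $(\frac12(id-Q_M)x_t)_{t\in S}$ is dominated. It lies in $Z_1+\cdots+Z_M$, which has $\mathsf N(\Lambda)$ by Remark \ref{rem:cut} (c). So some $t\in S$ satisfies $\|(id-Q_M)x_t\|<\delta/2$, and then $\|Q_Mx_t\|>\delta/2$.

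By the duality of $L_p(\ell_2)$ and $L_q(\ell_2)$, there is an array $g$ in $L_q$ with $\|g\|\leq1$ and $\langle Q_Mx_t,g\rangle>\delta/2$. By density, we may assume that its entries depend on finitely many coordinates. Since $Q_M$ and $\Pi$ are self-adjoint, $y=K^{-1}Q_M\Pi g$ is as required.

\emph{Step 2: averaging.} Fix $k\in\N$, to be specified below. Let $\mathcal C$ be the family of chains $t_1<\cdots<t_k$ in $T$ for which there are arrays $y^1,\ldots,y^k$ in $W(\T)$ with two properties. First, each pair $(t_i,y^i)$ satisfies \eqref{eq:norming}. Second, for every $m\geq1$, at most one of the arrays has a non-zero component in $Z_m$.

Every $S\subset T$ of rank at least $\Lambda k$ contains such a chain. To see this, apply Step 1 to $S^{(\Lambda(k-1))}$ to get $t_1$ and $y^1$. Then continue in $S_{>t_1}$, each time taking $M$ beyond the finitely many components used so far. Since $\Lambda k\Gamma=\Lambda\Gamma$, Lemma \ref{lem:rank} gives $\rk T[\mathcal C]\geq\Gamma$.

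For each $C\in\mathcal C$ fix such arrays. Let $x_C$ and $y_C$ be the mixtures of $(x_{t_i})$ and $(y^i)$ with equal coefficients. The functions $V(Dy^i)$ have disjoint supports. Therefore
\begin{equation}\label{eq:avg}
\|y_C\|\leq1,\qquad\langle x_C,y_C\rangle\geq c,\qquad\|V(Dy_C)\|_s\leq\|D\|^2k^{1/s-1}.
\end{equation}
Attach $y_C$ to each node of $T[\mathcal C]$ whose last term is $C$.

\emph{Step 3: a linearly large system.} Consider a node of $T[\mathcal C]$ with last term $C$, and put $r=\min C$ and $n=n_r$. Let $y$ be a linear mixture of the new system at this node, and let $x$ be the corresponding mixture of the arrays $x_{C'}$. Then $x$ is a linear $r$-mixture of the original system. Domination and H\"older's inequality give
\[c\leq\langle x,y\rangle\leq\sum_{J\in\D^n}2^{-n/p}\|y|_J\|=2^{-n}\sum_{J\in\D^n}\big(2^{n/s}\|y|_J\|^2\big)^{1/2}\leq\nu_n(y)^{1/2}.\]
By Proposition \ref{prop:split} and Remark \ref{rem:gauss}, there is $K'$, depending only on $q$, such that $\|y|_J\|^2\leq K'(\|Dy|_J\|^2+\|Uy|_J\|^2)$ for every $J$. Together with \eqref{eq:nu} and \eqref{eq:avg}, this yields
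\[c^2\leq K'\big(\nu_n(Dy)+\nu_n(Uy)\big)\leq K'\|D\|^2k^{1/s-1}+K'\nu_n(Uy).\]
Choose $k$ so that the first term on the right is at most $c^2/2$. Then the arrays $Uy_C/\|U\|$ form a linearly large system in $R_{\omega(1+\eta)}^q$ of rank at least $\Gamma$. As $(1+\eta)^*\leq\Gamma$, this contradicts Theorem \ref{thm:large} (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A} for $1<p<2$]
For $\gamma$ as in \eqref{eq:cnf}, put $g(\gamma)=\Gamma_1\cdots\Gamma_j\eta^*$ and $X=R_{\omega\gamma}^p$. An empty product is $1$.

We begin with the lower bound. By Theorem \ref{thm:product}, or trivially if $j=0$, we have $h_p(X)>\omega\Gamma_1\cdots\Gamma_j$. If $\eta$ is finite, Lemma \ref{lem:multiple} gives $h_p(X)\geq\omega g(\gamma)$. If $\eta$ is infinite, let $\Gamma$ be the largest principal ordinal not exceeding $\eta$. The leading term of $\eta$ is not principal, so $\Gamma m<\eta$ for all $m\in\N$. Theorem \ref{thm:product} gives $h_p(X)>\omega\Gamma_1\cdots\Gamma_j\Gamma^m$ for all $m$, and $\sup_m\Gamma^m=\eta^*$.

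For the upper bound, by Remark \ref{rem:N} (c), it suffices to show that $X$ has $\mathsf N(g(\gamma))$. We use induction on $\gamma$. If $j=0$, write $\gamma=1+\eta_0$ and apply Proposition \ref{prop:dual} to $\eta_0$, with $\beta=\Lambda=1$ and $\Gamma=\gamma^*$. Its hypothesis holds by Remark \ref{rem:N} (b).

If $j\geq1$, put $\beta=\Gamma_1+\cdots+\Gamma_j$ and $\Lambda=\Gamma_1\cdots\Gamma_j$. Every $1\leq\gamma'<\beta$ has the form $\Gamma_1+\cdots+\Gamma_{i-1}+\gamma''$, where $i\leq j$ and $\gamma''<\Gamma_i$. Hence
\[g(\gamma')=\Gamma_1\cdots\Gamma_{i-1}\,\sigma\,\tau^*,\]
where $\sigma$ is a finite product of principal ordinals below $\Gamma_i$, and $\tau<\Gamma_i$. Since $\sigma\tau^*\leq\sigma\Gamma_i=\Gamma_i$, we get $g(\gamma')\leq\Lambda$. By the inductive hypothesis, Lemma \ref{lem:graded} (c), and Remark \ref{rem:N}, every $R_\zeta^p$ with $\zeta<\omega\beta$ has $\mathsf N(\Lambda)$. Proposition \ref{prop:dual} with $\Gamma=\eta^*$ finishes the proof.
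\end{proof}

\subsection{The case $p=1$}\label{sec:one}

In this subsection all weights are infinite, so the rank is the usual order of a tree. In particular, $\rk\T_\alpha\geq\alpha$.

\begin{dfn}
Let $T$ be a tree, and let $\mathcal F_t$ and $\mathcal F_{<t}$ be generated by the coordinates in $T_{\leq t}$ and $T_{<t}$. A \emph{tree martingale} in a Banach space $X$ is a uniformly bounded family of $\mathcal F_t$-measurable $X$-valued functions $F_t$, $t\in T$, with $\E(F_t|\mathcal F_r)=F_r$ for $r\leq t$. Its \emph{differences} are $d_t=F_t-\E(F_t|\mathcal F_{<t})$. We say that $X$ has \emph{property $\mathsf M(\Lambda)$} if
\[\inf_{t\in S}\E\|d_t\|=0\]
for every tree martingale in $X$ and every $S\subset T$ of rank at least $\Lambda$.
\end{dfn}

\begin{rem}\label{rem:M}
Property $\mathsf M(\Lambda)$ passes from $X$ to any space that embeds into $X$. We also need the following.
\begin{enumerate}
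\item Finite-dimensional spaces have $\mathsf M(\omega)$. Indeed, a set of rank at least $\omega$ contains arbitrarily long chains, and by orthogonality the sums $\sum_{t\in C}\E\|d_t\|^2$ over chains $C$ are uniformly bounded.
\item If $X$ is separable and has $\mathsf M(\Lambda)$, then $h_1(X)\leq\Lambda$. Indeed, let $u$ be a $1$-representation of $\T_\Lambda$ with constant $\delta$, and let $F_t$ equal $u(\chi_A)/\mathbb P(A)$ on each atom $A$ of $\mathcal F_t$. This is a tree martingale. On an atom $B$ of $\mathcal F_{<t}$ we have $d_t=\pm u(\varepsilon_t\chi_B)/\mathbb P(B)$, so $\|d_t\|\geq\delta$ everywhere.
\end{enumerate}
\end{rem}

\begin{lem}\label{lem:one}
Let $Y$ be a subspace of an $L_1$-space with an unconditional decomposition $(Y_m)_{m\geq1}$. If every $Y_1+\cdots+Y_M$ has $\mathsf M(\Lambda)$, then $Y$ has $\mathsf M(\Lambda\omega)$.
\end{lem}

\begin{proof}
Let $P_M$ be the partial sum projections. Take a tree martingale with values in the unit ball of $Y$. Suppose that $\E\|d_t\|\geq\epsilon>0$ on a set $S$ of rank at least $\Lambda k$. We show that $k$ is bounded in terms of $\epsilon$ and the decomposition.

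Starting with $M_0=1$, choose $t_1<\cdots<t_k$ in $S$ and $M_0<M_1<\cdots<M_k$ such that
\[\rk S_{>t_i}\geq\Lambda(k-i),\qquad\E\|P_{M_{i-1}}d_{t_i}\|<\epsilon/4,\qquad\E\|(id-P_{M_i})d_{t_i}\|<\epsilon/4.\]
The node $t_i$ exists by Lemma \ref{lem:rank} (a) and the hypothesis, applied to the tree martingale $(P_{M_{i-1}}F_t)$. The number $M_i$ exists because $d_{t_i}$ takes finitely many values.

Put $\Delta_i=P_{M_i}-P_{M_{i-1}}$. The function $\Delta_id_{t_i}$ is a difference of two conditional expectations of $\Delta_iF_{t_k}$. Hence
\[\E\|\Delta_iF_{t_k}\|\geq\tfrac12\E\|\Delta_id_{t_i}\|\geq\epsilon/4.\]
Unconditionality and the cotype $2$ of $L_1$ give $\sum_{i\leq k}\|\Delta_iy\|\leq K\sqrt k\|y\|$ for $y\in Y$, where $K$ depends only on the decomposition. Therefore $k\epsilon/4\leq K\sqrt k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A} for $p=1$]
The lower bound follows from Lemma \ref{lem:multiple}. For the upper bound, we show by induction that $R_{\omega\gamma}^1$ has $\mathsf M(\omega\gamma\omega)$. Let $\beta\geq1$ be the largest power of $\omega$ with $\beta\leq\gamma$, and choose $k$ with $\gamma\leq\beta k$. If $1\leq\gamma'<\beta$, then $\gamma'\omega\leq\beta$. So the inductive hypothesis and Remark \ref{rem:M} (a) show that every $R_\zeta^1$ with $\zeta<\omega\beta$ has $\mathsf M(\omega\beta)$.

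For $0\leq i<k$, Remark \ref{rem:cut} with $\eta=\beta i$ embeds $R_{\omega\beta(i+1)}^1$ into the direct sum of $R_{\omega\beta i}^1$ and the closed span of the corresponding spaces $Z_m$, $m\geq1$. Hence $R_{\omega\beta k}^1$ embeds into the direct sum $Y$ of $\R$ and $k$ such spans. Merging their decompositions gives an unconditional decomposition of $Y$ in which every finite sum embeds into some $R_\zeta^1$ with $\zeta<\omega\beta$. By Lemma \ref{lem:one}, $Y$ has $\mathsf M(\omega\beta\omega)$. Since $\beta\omega=\gamma\omega$, this completes the induction, and Remark \ref{rem:M} (b) gives $h_1(R_{\omega\gamma}^1)\leq\omega\gamma\omega$.
\end{proof}

\end{document}
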